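\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\iindex}{index}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem*{remarks*}{\bf Remarks}

\begin{document}

\title[Birman-Schwinger principle: a short proof]
{A short proof of the Birman-Schwinger principle on the essential spectrum}
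\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of A.~Pushnitski expresses the index of a pair of spectral
projections of self-adjoint operators $H_0$ and $H$, at a point of the
essential spectrum, through the real part of the sandwiched resolvent of
$H_0$. We give a short self-contained proof of this theorem, including the
existence of the index. The proof requires the boundary value of the
sandwiched resolvent only at the point in question.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.1}

We write $E(\,\cdot\,;H)$ for the spectral measure of a self-adjoint operator
$H$. Let $H_0$ be self-adjoint and bounded from below, and let $H=H_0+V$ with
$V$ form compact relative to $H_0$. When $\lambda$ lies below the essential
spectrum, the net number of eigenvalues that $V$ pushes upwards through
$\lambda$ is
$$
\rank E((-\infty,\lambda);H_0)-\rank E((-\infty,\lambda);H).
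$$
Further up both ranks are infinite, and a substitute for their difference is
the index
\begin{equation}
\Xi(\lambda;H,H_0)
=\iindex\bigl(E((-\infty,\lambda);H_0),E((-\infty,\lambda);H)\bigr).
\label{a1}
\end{equation}
A.~Pushnitski \cite{P} showed that the Birman-Schwinger principle
\cite{Birman,Schwinger} computes this index even inside the essential
spectrum. For instance, if $V\leq0$, his formula says that
$-\Xi(\lambda;H,H_0)$ is the number of eigenvalues greater than $1$ of
$$
\Re\bigl(\abs{V}^{1/2}(H_0-\lambda-i0)^{-1}\abs{V}^{1/2}\bigr),
$$
provided that the limiting absorption principle holds near $\lambda$ and $1$
is not an eigenvalue of this operator.

The proof in \cite{P} joins two earlier theorems by a deformation. The first
theorem, from \cite{Push4}, gives the existence of the index; it rests on an
analysis of the essential spectrum of the difference of the two projections by
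means of Hankel operators. The second one \cite{GM,Push3} is the formula for
the index in a spectral gap. The deformation decouples a small spectral
interval around $\lambda$. This changes the real part of the sandwiched
resolvent, and a singular integral has to be estimated to show that the change
is small.

Here we prove the whole result directly, using neither of these two theorems.
Two observations make this possible. First, the difference of the projections
is a contour integral. The part of the contour away from $\lambda$ contributes
a compact operator, and the part near $\lambda$ contributes an operator
\emph{of norm less than one}, because the Hilbert transform is unitary. So the
index exists. Secondly, the perturbation can be transferred from $H_0$ to an
explicit bounded operator with spectrum in $\{-1,1\}$ in such a way that the
real part of the sandwiched resolvent at $\lambda$ \emph{does not change at
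all}. For this operator the formula is a statement about the two Schur
complements of a $2\times2$ block matrix.

Section~\ref{sec.2} contains the statement of the theorem of \cite{P}
(Theorem~\ref{thm.main}), a stronger pointwise version
(Theorem~\ref{thm.point}), and an account of the ideas taken from earlier
work. The first theorem is reduced to the second in Section~\ref{sec.3}. The
deformation is carried out in Section~\ref{sec.4}, and the contour integral is
studied in Section~\ref{sec.5}.

\section{Main results}\label{sec.2}

\subsection{The index of a pair of projections}
Inner products are linear in the first argument, ``invertible'' means having a
bounded inverse, and $\R_-=(-\infty,0)$. Following \cite{ASS}, we call a pair
of orthogonal projections $P,Q$ Fredholm if
$\pm1\notin\sigma_{\rm ess}(P-Q)$, and we then put
$$
\iindex(P,Q)=\dim\Ker(P-Q-I)-\dim\Ker(P-Q+I).
$$
We say that $\Xi(\lambda;H,H_0)$ exists if the pair in \eqref{a1} is Fredholm.
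The index is additive with respect to orthogonal sums, and it changes sign if
$P,Q$ are replaced by $I-P,I-Q$.

\subsection{The sandwiched resolvent}
Let $H_0$ be a lower semi-bounded self-adjoint operator in a Hilbert space
$\calH$. The perturbation is given in the form $V=G^*JG$, where $G$ acts from
$\calH$ to a Hilbert space $\calK$, $J$ acts in $\calK$, and for
$b<\inf\sigma(H_0)$
\begin{equation}
\begin{split}
&J=J^*\text{ is bounded and invertible},\\
&\Dom(H_0-b)^{1/2}\subset\Dom G,\quad
G_b:=G(H_0-b)^{-1/2}\text{ is compact}.
\end{split}
\label{b1}
\end{equation}
Then the form sum $H=H_0+G^*JG$ is self-adjoint and bounded from below. Put
$R_0(z)=(H_0-z)^{-1}$ and $R(z)=(H-z)^{-1}$. The sandwiched resolvent
$GR_0(z)G^*$ is defined as
$$
T_0(z)=G_b(H_0-b)R_0(z)G_b^*.
$$
On the resolvent set of $H_0$, both $GR_0(z)$ and $T_0(z)$ are compact and
norm continuous, $T_0(\overline z)=T_0(z)^*$, and the first resolvent identity
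gives
\begin{equation}
T_0(z)-T_0(w)^*=(z-\overline w)\,GR_0(z)\,(GR_0(w))^*.
\label{b2}
\end{equation}
We also use the standard form of the second resolvent identity (see e.g.\
\cite[Sections 1.9, 1.10]{Yafaev}): for $z\notin\sigma(H_0)\cup\sigma(H)$ the
operator $J^{-1}+T_0(z)$ is invertible, and
\begin{equation}
R_0(z)-R(z)=(GR_0(\overline z))^*\,Y(z)\,GR_0(z),
\qquad Y(z):=(J^{-1}+T_0(z))^{-1}.
\label{b3}
\end{equation}
If $T_0(\lambda+it)$ has a norm limit as $t\to+0$, we denote the limit by
$T_0(\lambda+i0)$ and put $A_0(\lambda)=\Re T_0(\lambda+i0)$, where
$\Re X=(X+X^*)/2$ and $\Im X=(X-X^*)/2i$.

\subsection{Main result}
The following statement is \cite[Theorem~2.4]{P}.

\begin{theorem}\label{thm.main}
Assume \eqref{b1}. Let $\Delta\subset\R$ be an open interval such that
$T_0(z)$ is uniformly continuous in the operator norm for $\Re z\in\Delta$,
$0<\Im z<1$, and let
$$
\calN=\{\lambda\in\Delta: 0\in\sigma(J^{-1}+A_0(\lambda))\}.
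$$
Then:
\begin{enumerate}[\rm (i)]
\item $\calN$ is closed in $\Delta$;
\item $\Xi(\lambda;H,H_0)$ exists for every $\lambda\in\Delta\setminus\calN$;
\item for every $\lambda\in\Delta\setminus\calN$,
\begin{equation}
\Xi(\lambda;H,H_0)=-\Xi(0;J^{-1}+A_0(\lambda),J^{-1});
\label{b4}
\end{equation}
\item $\Xi(\lambda;H,H_0)$ is constant on each connected component of
$\Delta\setminus\calN$.
\end{enumerate}
\end{theorem}

Our argument for (ii) and (iii) does not involve the neighbours of $\lambda$,
and so it gives more.

\begin{theorem}\label{thm.point}
Assume \eqref{b1} and let $\lambda\in\R$. Suppose that the norm limit
$T_0(\lambda+i0)$ exists and that $J^{-1}+A_0(\lambda)$ is invertible. Then
$\Xi(\lambda;H,H_0)$ exists and \eqref{b4} holds.
\end{theorem}

\begin{remarks*}
\begin{enumerate}[1.]
\item
The operator $A_0(\lambda)$ is compact, so the index on the right of
\eqref{b4} exists by Lemma~\ref{lma.gap} below.
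\item
If $G$ is a Hilbert-Schmidt operator, then $T_0(\lambda+i0)$ exists for almost
every $\lambda$ \cite[Section~6.1]{Yafaev}. Hence, for trace class
perturbations, \eqref{b4} holds at almost every $\lambda$ where
$J^{-1}+A_0(\lambda)$ is invertible, with no continuity assumption.
\end{enumerate}
\end{remarks*}

\subsection{Relation to earlier work}
The plan of deforming to a problem with a spectral gap is that of \cite{P}.
The integration along a vertical segment through $\lambda$, and the identity
\eqref{e2} which brings in the Hilbert transform, are also taken from there
\cite[Section~6]{P}. In \cite{P} they serve to prove that the projections are
continuous along the deformation. What we add is the weighted estimate with
the exact constant (Lemma~\ref{lma.est}), which yields the Fredholm property
as well, and the deformation \eqref{d5}, which keeps $A_0(\lambda)$ fixed.

The number $\alpha$ in Lemma~\ref{lma.alpha}, which is our bound for the
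essential norm of the difference of the projections, is not new. In the
setting of scattering theory it equals $\frac12\norm{S(\lambda)-I}$, where
$S(\lambda)$ is the scattering matrix, and it is known to be the exact value
of the essential norm \cite{Push1,Push4}. Lemma~\ref{lma.est} is an estimate
of Kato smoothness type; see \cite{FP} for bounds on differences of functions
of operators in terms of smoothness. Lemma~\ref{lma.stab} is standard
(cf.\ \cite{ASS,GM,P}). Lemma~\ref{lma.model} is a special case of the
principle in a gap \cite{GM,Push3}, and its proof is a homotopy version of
Haynsworth's inertia formula \cite{Hay}; for Schur complements in this context
see \cite{KMS,BK}. All of these lemmas are proved below.

\section{Proof of Theorem~\ref{thm.main}}\label{sec.3}

\subsection{Stability of index}
In the next two lemmas, $s$ runs over an interval.

\begin{lemma}\label{lma.stab}
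Let $P$ and $Q_s$ be orthogonal projections. If $Q_s$ is norm continuous in
$s$ and every pair $P,Q_s$ is Fredholm, then $\iindex(P,Q_s)$ is constant.
\end{lemma}

\begin{proof}
The operators $D_s=P-Q_s$ and $W_s=I-P-Q_s$ anticommute, and
$W_s^2=I-D_s^2$. Hence for $0<\mu<1$ the operator $W_s$ is a bijection from
$\Ker(D_s-\mu)$ to $\Ker(D_s+\mu)$. Therefore
$$
\iindex(P,Q_s)=\rank E((c,\infty);D_s)-\rank E((-\infty,-c);D_s)
$$
for any $c\in(0,1)$ such that both ranks are finite. Given $s_0$, choose $c$
with $\sigma(D_{s_0})\subset(-c,c)\cup\{-1,1\}$. The two spectral projections
are then norm continuous near $s_0$ and have finite rank at $s_0$. So their
ranks are constant near $s_0$.
\end{proof}

\begin{lemma}\label{lma.gap}
Let $L$ and $L_s$ be bounded invertible self-adjoint operators. If $L_s$ is
norm continuous in $s$ and every $L_s-L$ is compact, then $\Xi(0;L_s,L)$
exists and is constant.
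\end{lemma}

\begin{proof}
Write $E(\R_-;L_s)$ and $E(\R_-;L)$ as Riesz integrals over a large circle
through the origin. This shows that the first projection is norm continuous in
$s$ and differs from the second by a compact operator. Now apply
Lemma~\ref{lma.stab}.
\end{proof}

\subsection{Reduction to Theorem~\ref{thm.point}}
Under the hypothesis of Theorem~\ref{thm.main}, the limit $T_0(\lambda+i0)$
exists and is norm continuous on $\Delta$. Since the invertible operators form
an open set, (i) follows. Parts (ii) and (iii) are contained in
Theorem~\ref{thm.point}. Part (iv) follows from \eqref{b4} and
Lemma~\ref{lma.gap} with $L=J^{-1}$ and $L_\lambda=J^{-1}+A_0(\lambda)$.
\qed

\section{Proof of Theorem~\ref{thm.point}}\label{sec.4}

\subsection{Notation and the integral representation}
From now on the hypothesis of Theorem~\ref{thm.point} is in force. After a
shift we may take $\lambda=0$. Put
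$$
A=\Re T_0(+i0),\qquad B=\Im T_0(+i0),\qquad M=J^{-1}+A.
$$
Thus $A$ is compact, $M$ is invertible, and $B\geq0$ by \eqref{b2} with
$z=w=it$, $t\to+0$.

Take $\eta>0$ and a number $a<0$ strictly below the spectra of $H_0$ and $H$.
Let $\Gamma$ be the boundary of the triangle with vertices $-i\eta$, $i\eta$,
$a$, oriented anti-clockwise, with the point $0$ removed. It is symmetric
under complex conjugation and meets neither spectrum. The space
$L^2(\Gamma;\calK)$ is taken with respect to arc length. All the analysis that
we need is in the next theorem, which is proved in Section~\ref{sec.5}.

\begin{theorem}\label{thm.rep}
Under the above assumptions:
\begin{enumerate}[\rm (i)]
\item
$Y(z)$ is bounded on $\Gamma$, and $(Zf)(z)=GR_0(z)f$ defines a bounded
operator $Z:\calH\to L^2(\Gamma;\calK)$;
\item
the difference $D=E(\R_-;H)-E(\R_-;H_0)$ satisfies
\begin{equation}
(Df,f')=\frac1{2\pi i}\int_\Gamma
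\bigl(Y(z)(Zf)(z),(Zf')(\overline z)\bigr)\,dz,
\qquad f,f'\in\calH;
\label{d1}
\end{equation}
\item
$D$ is the sum of a compact operator and an operator of norm less than one. In
particular, $\Xi(0;H,H_0)$ exists.
\end{enumerate}
\end{theorem}

\subsection{The model pair}
With the convention $\sign(0)=1$, define bounded operators in $\calK$ by
$$
h_0=\sign A,\qquad g=\abs{A}^{1/2},\qquad h=h_0+gJg.
$$
Then $g$ is compact, and the sandwiched resolvent $t_0(z)=g(h_0-z)^{-1}g$ is
analytic near zero, with
\begin{equation}
t_0(0)=gh_0^{-1}g=A.
\label{d2}
\end{equation}

\begin{lemma}\label{lma.model}
One has $\Xi(0;h,h_0)=-\Xi(0;M,J^{-1})$.
\end{lemma}

\begin{proof}
For $s\in[0,1]$ consider the self-adjoint operators in $\calK\oplus\calK$
$$
L_s=\begin{pmatrix}h-s^2gJg&sg\\ sg&-J^{-1}\end{pmatrix},
\qquad
L_s'=\begin{pmatrix}h_0&sg\\ sg&-M+s^2A\end{pmatrix}.
$$
They are compact perturbations of $L=h_0\oplus(-J^{-1})$, and $L_1=L_1'$.
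Recall that a block matrix with an invertible diagonal entry is invertible if
and only if the Schur complement of that entry is. By \eqref{d2}, the Schur
complement of $h_0$ in $L_s'$ is $-M$, so every $L_s'$ is invertible. The
Schur complement of $-J^{-1}$ in $L_s$ is $h$ for every $s$. As $L_1=L_1'$ is
invertible, so is $h$, and hence so is every $L_s$.

Thus Lemma~\ref{lma.gap} applies to both families, which connect
$L_0=h\oplus(-J^{-1})$ to $L_0'=h_0\oplus(-M)$. We obtain
\begin{align*}
\Xi(0;h,h_0)&=\Xi(0;L_0,L)=\Xi(0;L_0',L)\\
&=\Xi(0;-M,-J^{-1})=-\Xi(0;M,J^{-1}).\qedhere
\end{align*}
\end{proof}

\subsection{The deformation}
The existence of $\Xi(0;H,H_0)$ is Theorem~\ref{thm.rep}(iii). In view of
Lemma~\ref{lma.model}, it remains to show that
\begin{equation}
\Xi(0;H,H_0)=\Xi(0;h,h_0).
\label{d3}
\end{equation}

1. In the space $\calH\oplus\calK$, let $\wt H_0=H_0\oplus h_0$, and for
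$s\in[0,1]$ let
\begin{equation}
\wt G_s(f\oplus v)=\sqrt{1-s}\,Gf+\sqrt s\,gv,
\qquad
\wt H(s)=\wt H_0+\wt G_s^*J\wt G_s.
\label{d5}
\end{equation}
The triple $\wt H_0$, $\wt G_s$, $J$ satisfies \eqref{b1}, and its sandwiched
resolvent is
$$
(1-s)T_0(z)+s\,t_0(z).
$$
By \eqref{d2}, the boundary value of this function at zero is $A+i(1-s)B$,
whose real part is $A$ for every $s$. Therefore Theorem~\ref{thm.rep} applies
to each pair $\wt H_0$, $\wt H(s)$. In particular, $\Xi(0;\wt H(s),\wt H_0)$
exists for every $s$.

2. We claim that $E(\R_-;\wt H(s))$ is norm continuous in $s$. Since
$\norm{\wt G_s(f\oplus v)}^2\leq\norm{Gf}^2+\norm{gv}^2$, the operators
$\wt H(s)$ have a common lower bound. So one contour $\Gamma$ serves for all
$s$. The operators $Z$ and $Y(z)$ for the pair $\wt H_0$, $\wt H(s)$ are
$$
Z_s=\sqrt{1-s}\,Z_0+\sqrt s\,Z_1,
\qquad
Y_s(z)=\bigl(J^{-1}+(1-s)T_0(z)+s\,t_0(z)\bigr)^{-1}.
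$$
By Theorem~\ref{thm.rep}(i), $Z_0$ and $Z_1$ are bounded, so $Z_s$ is norm
continuous. Also by (i), $Y_s$ is the inverse, in the Banach algebra of
bounded operator functions on $\Gamma$, of an element which is affine in $s$.
So $Y_s$ is continuous in $s$ in the supremum norm. The claim now follows from
\eqref{d1} and the Cauchy-Schwarz inequality.

3. By Lemma~\ref{lma.stab}, the index $\Xi(0;\wt H(s),\wt H_0)$ is constant.
Since $\wt H(0)=H\oplus h_0$ and $\wt H(1)=H_0\oplus h$, its values at $s=0$
and $s=1$ are the two sides of \eqref{d3}.
\qed

\section{Proof of Theorem~\ref{thm.rep}}\label{sec.5}

\subsection{Two estimates}
Put
$$
\eps(\eta)=\eta+\sup_{0<t\leq\eta}\norm{T_0(it)-A-iB},
\qquad
C_\eta=(B+\eps(\eta)I)^{1/2}.
$$
Then $C_\eta$ is invertible, and $C_\eta\to B^{1/2}$ in norm as $\eta\to0$.
Since $T_0(-it)=T_0(it)^*$, we have
\begin{equation}
\norm{T_0(it)-A-i\sign(t)B}\leq\eps(\eta),\qquad 0<\abs t\leq\eta.
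\label{e0}
\end{equation}

\begin{lemma}\label{lma.est}
For all $\eta>0$ and $f\in\calH$,
\begin{equation}
\frac1{2\pi}\int_{-\eta}^\eta\norm{C_\eta^{-1}GR_0(it)f}^2\,dt\leq\norm f^2.
\label{e1}
\end{equation}
\end{lemma}

\begin{proof}
1. In $L^2((-\eta,\eta);\calK)$ consider the operator
$$
(\Lambda u)(t)=\frac1\pi\,\text{p.v.}\int_{-\eta}^\eta
\frac{u(\tau)}{t+\tau}\,d\tau .
$$
It is a compression of the product of the Hilbert transform and a reflection,
both of which are unitary in $L^2(\R;\calK)$. So $\norm\Lambda\leq1$. Its
kernel is real, symmetric and scalar, so $\Lambda$ is self-adjoint and
commutes with $A$ and $B^{1/2}$.

Let $u$ be a smooth $\calK$-valued function with compact support in
$(-\eta,\eta)\setminus\{0\}$, and put $Xu=\int(GR_0(it))^*u(t)\,dt$. By
\eqref{b2},
\begin{align}
\norm{Xu}^2
&=\lim_{\rho\to+0}\iint_{\abs{t+\tau}>\rho}
\frac{\bigl((T_0(it)-T_0(i\tau)^*)u(\tau),u(t)\bigr)}{i(t+\tau)}\,d\tau\,dt
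\notag\\
&=2\pi\Im\int_{-\eta}^\eta\bigl(T_0(it)(\Lambda u)(t),u(t)\bigr)\,dt.
\label{e2}
\end{align}
For the second equality, interchange $t$ and $\tau$ in the term containing
$T_0(i\tau)^*$; this turns it into the complex conjugate of the other term.

2. Substitute \eqref{e0} into \eqref{e2}, and let $\Sigma$ denote
multiplication by $\sign(t)$. The term with $A$ disappears, because
$(A\Lambda u,u)$ is real. Hence
$$
\frac1{2\pi}\norm{Xu}^2
\leq\abs{(\Sigma\Lambda B^{1/2}u,B^{1/2}u)}+\eps(\eta)\norm u^2
\leq\norm{C_\eta u}^2.
$$
Replacing $u$ by $C_\eta^{-1}u$, we find
$$
\Bigl|\int_{-\eta}^\eta\bigl(C_\eta^{-1}GR_0(it)f,u(t)\bigr)\,dt\Bigr|
=\abs{(f,XC_\eta^{-1}u)}\leq\sqrt{2\pi}\,\norm f\,\norm u.
$$
Taking the supremum over $u$ with $\norm u\leq1$ gives \eqref{e1}.
\end{proof}

\begin{lemma}\label{lma.alpha}
The operators $M\pm iB$ are invertible, and
$$
\alpha:=\norm{B^{1/2}(M\pm iB)^{-1}B^{1/2}}<1.
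$$
\end{lemma}

\begin{proof}
The two signs give mutually adjoint operators, so we take the upper one. The
operator $K=B^{1/2}M^{-1}B^{1/2}$ is bounded and self-adjoint, so $I+iK$ is
invertible. Since $I+X_1X_2$ and $I+X_2X_1$ are always invertible together,
$I+iM^{-1}B$ is invertible, and so is $M+iB$. From
$(M+iB)M^{-1}B^{1/2}=B^{1/2}(I+iK)$ we get
$$
B^{1/2}(M+iB)^{-1}B^{1/2}=K(I+iK)^{-1}.
$$
The norm of this operator is $\norm K(1+\norm K^2)^{-1/2}<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.rep}}

(i) The function $Y(z)$ is continuous on $\Gamma$, and by
Lemma~\ref{lma.alpha}
\begin{equation}
Y(it)\to(M\pm iB)^{-1}\quad\text{in norm as }t\to\pm0.
\label{e3}
\end{equation}
So $Y$ is bounded on $\Gamma$. The boundedness of $Z$ follows from
Lemma~\ref{lma.est} on the vertical side of $\Gamma$, and from the continuity
of $GR_0(z)$ on the other two sides.

(ii) By \eqref{b3}, the integrand in \eqref{d1} equals
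$((R_0(z)-R(z))f,f')$, and by (i) it is absolutely integrable over $\Gamma$.
By the spectral theorem,
$$
t\,\bigl((R_0(it)-R(it))f,f'\bigr)\to
i\,\bigl((E(\{0\};H_0)-E(\{0\};H))f,f'\bigr),\qquad t\to0.
$$
Since $1/t$ is not integrable at zero, this limit must vanish. Thus
$E(\{0\};H_0)=E(\{0\};H)$.

For $0<\delta<\eta$, let $\Gamma_\delta$ be the part of $\Gamma$ which runs
from $i\delta$ through $a$ to $-i\delta$. For real $x>a$, the increment of
$\log(z-x)$ along $\Gamma_\delta$ gives
$$
\psi_\delta(x):=\frac1{2\pi i}\int_{\Gamma_\delta}\frac{dz}{z-x}
=\frac12-\frac1\pi\arctan\frac x\delta .
$$
Consequently,
$$
\psi_\delta(H)-\psi_\delta(H_0)
=\frac1{2\pi i}\int_{\Gamma_\delta}(R_0(z)-R(z))\,dz.
$$
As $\delta\to0$, the functions $\psi_\delta$ converge boundedly to $1$ for
$x<0$, to $1/2$ for $x=0$ and to $0$ for $x>0$. The contributions of $x=0$
cancel, so the left side converges strongly to $D$. This proves \eqref{d1}.

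(iii) Write $D=D'_\eta+D''_\eta$, where $D'_\eta$ comes from the two slanted
sides of $\Gamma$ in \eqref{d1} and $D''_\eta$ from the vertical side. By
\eqref{b3}, $D'_\eta$ is the integral of a norm continuous function with
compact values, so it is compact. Next,
$$
(D''_\eta f,f')=\frac1{2\pi}\int_{-\eta}^\eta
\bigl(C_\eta Y(it)C_\eta\cdot C_\eta^{-1}GR_0(it)f,\;
C_\eta^{-1}GR_0(-it)f'\bigr)\,dt,
$$
so Lemma~\ref{lma.est} and the Cauchy-Schwarz inequality give
$$
\norm{D''_\eta}\leq\sup_{0<\abs t<\eta}\norm{C_\eta Y(it)C_\eta}.
$$
By \eqref{e3}, the right side tends to $\alpha<1$ as $\eta\to0$. Hence
$\norm{D''_\eta}<1$ for small $\eta$, and by Weyl's theorem
$\pm1\notin\sigma_{\rm ess}(D)$.
\qed

\end{document}
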